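# Strong duality for target control in networks: a graph criterion and the complexity of the duality gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari, Duan and Motter showed that output controllability and functional observability are strongly dual exactly when a Gramian orthogonality condition holds. We solve this condition for generic weights on every directed network and for every target matrix. The answer is a canonical partition of the nodes, computable from the graph in polynomial time. We then show that computing the size of the duality gap is equivalent to Edmonds' symbolic determinant problem. So is deciding structural output controllability, a problem left open by Murota and Poljak in 1990.

## 1. Setting and previous results

Consider $\dot x=Ax+Bu$ with target $z=Fx$, together with the transposed observation system $(B^\top,A^\top;F)$. Let
$$\mathcal C=[B\ \ AB\ \cdots\ A^{n-1}B],\qquad R=\operatorname{Im}\mathcal C .$$
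The common Gramian of the two systems has image $R$ and kernel $R^\perp$. As in [1], the output controllable set, the functionally observable set and the *duality gap* are
$$\mathcal C_F=FR,\qquad \mathcal O_F=FR\cap(FR^\perp)^\perp,\qquad \gamma=\dim\mathcal C_F-\dim\mathcal O_F .$$
*Strong duality* means $\gamma=0$.

A *network* has a set $V$ of $n$ state nodes, a set $U$ of inputs, and edges $E\subseteq(V\cup U)\times V$. Loops are allowed. Edge weights $a=(a_{wv})$ determine $A$ and the columns $b_u$ of $B$:
$$Ae_w=\sum_{w\to v}a_{wv}e_v,\qquad b_u=\sum_{u\to v}a_{uv}e_v .$$
"Generic" means outside a proper algebraic set of weights. For $T\subseteq V$, let $F_T$ select the coordinates in $T$, let $\gamma(T)$ be its gap, and put $r(T)=\operatorname{rank}F_T\mathcal C$. The set $T$ is *output controllable* if $r(T)=|T|$.

**Previous results on duality.**

- The main theorem of [1] says that strong duality holds if and only if $FR\perp FR^\perp$. Two sufficient conditions are derived there: functional observability, and conformality of $F$.
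- A graph version appears in [2]. It assumes that each input and each target is attached to a single node. It also assumes that the pattern has a diagonalizable realization or that all targets have loops.
- For numerical systems, eigenspace tests for both properties are given in [3] and, without assumptions on the Jordan form, in [4].
- On general networks, graph criteria are known for the nodes $v$ with $e_v\in R$ generically [5], and for structural functional observability [6]. These concern the case $FR^\perp=0$.

**Previous results on $r(T)$.** Murota and Poljak [7] gave graph bounds on the generic value of $r(T)$ and left its exact determination open. Special classes have been treated, including single-input trees [8] and generically diagonalizable systems [9]. The general verification problem is still described as open in [9].

We use the following classical result. A state node is *accessible* if a directed path from an input reaches it.

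**Hosoe's theorem** [10]. *The generic rank $d$ of $\mathcal C$ is the largest number of state nodes covered by a vertex-disjoint family of paths starting at inputs and cycles of accessible nodes.*

The number $d$ is computable in polynomial time by weighted bipartite matching [11].

## 2. New results

Let $V'$ be the set of accessible nodes, and let $V_\infty=V\setminus V'$. For $v\in V'$, let $\pi(v)$ be the increase in $d$ when a new input with a single edge into $v$ is added. Put $V_0=\{v\in V':\pi(v)=0\}$.

Call a walk $w\to v_1\to\dots\to v_k$, with $w\in V'\cup U$ and $k\ge1$, **live** if
$$\pi(v_i)>k-i\qquad(1\le i\le k).$$
Join two nodes of $V'\setminus V_0$ if they are the endpoints of live walks with the same start and the same length. The connected components $V_1,\dots,V_\kappa$ of this relation are the **cells** of the network.

**Theorem A.** *For any network and any real matrix $F$ with $n$ columns, the following are equivalent.*

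1. *Strong duality holds on a set of weights of positive measure.*
2. *Strong duality holds for all weights with $\operatorname{rank}\mathcal C=d$.*
3. *With respect to the partition $V_\infty,V_0,V_1,\dots,V_\kappa$,*
$$F^\top F=G_\infty\oplus G_0\oplus\lambda_1I\oplus\dots\oplus\lambda_\kappa I$$
*for some matrices $G_\infty,G_0$ and scalars $\lambda_i$.*

*In particular, $\gamma(T)=0$ generically if and only if every cell is contained in $T$ or disjoint from it. The partition is computable in deterministic polynomial time.*

This replaces the Gramian condition of [1] by an explicit classification that involves no weights and needs none of the assumptions of [2]. The two sufficient conditions of [1] are the extreme cases: $F$ supported on $V_0$, and $F^\top F=\lambda I$.

**Example.** Take $u\to0$, a loop at $0$, and two arms $0\to1\to\dots\to\ell$ and $0\to1'\to\dots\to\ell'$. Then $\pi(0)=0$ and $\pi(i)=\pi(i')=\ell-i+1$, so the cells are the pairs $\{i,i'\}$. There are $2^{\ell+1}-1$ nonempty strongly dual target sets. The sufficient conditions of [1] detect only $\{0\}$ and $V$.

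A *one-junction network* is an acyclic single-input network in which every state node is accessible and exactly one has in-degree greater than one. An *affine matrix* is a matrix $L(x)=L_0+\sum_{l=1}^q x_lL_l$ with integer coefficients.

**Theorem B.** *From a square affine matrix $L$ one can construct, in polynomial time, a one-junction network and a target set $T$ such that, for every choice $a$ of nonzero weights,*
$$\gamma(T)=r(T)=|T|-\operatorname{corank}L(x(a)).$$
*Here $a\mapsto x(a)$ is a surjection from $(\mathbb R\setminus\{0\})^E$ onto $(\mathbb R\setminus\{0\})^q$.*

*Edmonds' problem* [12] asks whether $\det L\not\equiv0$. It has a randomized polynomial-time algorithm, and finding a deterministic one is a long-standing problem.

**Corollary C.**

1. *Deciding whether $T$ is generically output controllable is polynomial-time equivalent to Edmonds' problem. So is deciding, given $k$, whether $\gamma(T)\ge k$ generically.*
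2. *Deciding whether $T$ is output controllable for all nonzero weights is complete for the universal theory of the reals, $\forall\mathbb R$. In particular, it is coNP-hard.*
3. *There is a network whose generically output controllable sets do not form a gammoid. That is, in no auxiliary digraph are they exactly the sets reachable by vertex-disjoint paths from a fixed set of sources.*

*All three statements hold already for one-junction networks.*

With no junction the network is a tree, and $r(T)$ is the number of distinct depths in $T$ [8]. So hardness begins at the first junction. To my knowledge, Theorems A and B and Corollary C are new.

## 3. Proof of Theorem A

**Lemma 1.** *For all real $A,B,F$, with $G=F^\top F$,*
$$\gamma=\operatorname{rank}[\mathcal C\ \ G\mathcal C]-\operatorname{rank}\mathcal C .$$
*In particular, $\gamma(T)=r(T)+r(V\setminus T)-r(V)$.*

*Proof.* Let $x\in R$. Then $Fx\in\mathcal O_F$ if and only if $Gx\perp R^\perp$, that is, $Gx\in R$. So the surjections $R\to\mathcal C_F/\mathcal O_F$ and $R\to(R+GR)/R$ induced by $F$ and $G$ have the same kernel. For $F=F_T$, the matrix $G$ is a projection and $R+GR=GR\oplus(I-G)R$. ∎

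From now on in this section, treat the weights as indeterminates and work over $K=\mathbb R(a)$. Let $\mathcal R\subseteq K^{V'}\subseteq K^V$ be the column space of $\mathcal C$, so that $\dim\mathcal R=d$. Define the real vector space
$$\mathcal A=\{X\in\mathbb R^{V\times V}:X\mathcal R\subseteq\mathcal R\}.$$
A real matrix $X$ lies in $\mathcal A$ exactly when all $(d+1)$-minors of $[\mathcal C\ \ X\mathcal C]$ vanish identically. The zero set of a nonzero polynomial has measure zero. By Lemma 1, statements 1 and 2 of Theorem A are therefore both equivalent to $F^\top F\in\mathcal A$.

Both $K^{V'}$ and $\mathcal R$ are $A$-invariant, so $A$ acts on
$$Q=K^{V'}/\mathcal R .$$
Write $\bar x$ for the class of $x$ in $Q$. The nilpotency in the next lemma is classical; we include a proof.

**Lemma 2.** *$A$ is nilpotent on $Q$. For $v\in V'$ and $f\in K[s]$, we have $f(A)\bar e_v=0$ if and only if $s^{\pi(v)}$ divides $f$.*

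*Proof.* Suppose $A$ has an eigenvalue $\lambda\ne0$ on $Q$, over the algebraic closure of $K$. A left eigenvector gives a nonzero vector $(y_v)_{v\in V'}$ with
$$\sum_{w\to v}a_{wv}y_v=\lambda y_w\qquad(w\in V'\cup U),$$
where $y_u=0$ for $u\in U$. Let $S$ be its support, and scale one coordinate to $1$.

Let $P$ be the set of $w\in V'\cup U$ with an edge into $S$. Since $\lambda\neq0$, we have $S\subseteq P$. A path from an input enters $S$ from outside, so $|P|\ge|S|+1$.

For each $w\in P$, solve its equation for one weight $a_{wv}$ with $v\in S$. Different equations involve disjoint sets of weights. Hence $K$ lies in the field generated over $\mathbb R$ by $\lambda$, by $|S|-1$ coordinates of $y$, and by the other $|E|-|P|$ weights. These are at most $|E|-1$ elements, whereas $K$ has transcendence degree $|E|$. This contradiction proves nilpotency.

A new input at $v$ replaces $\mathcal R$ by $\mathcal R+K[A]e_v$. Thus $\pi(v)=\dim K[A]\bar e_v$, and by nilpotency the minimal polynomial of $\bar e_v$ is $s^{\pi(v)}$. ∎

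### Generators supported on cells

Let $\Gamma_k(w)$ be the set of endpoints of live walks of length $k$ from $w$, and put $\Gamma_0(v)=\{v\}$ for $v\in V'$. Then
$$\Gamma_{k+1}(w)=\bigcup_{w\to v,\ \pi(v)>k}\Gamma_k(v).\tag{1}$$
The sets $\Gamma_k(w)$ are empty for $k>n$. So at most $n+1$ matching computations, followed by recursion (1), give the cells in polynomial time.

Define vectors by the corresponding recursion:
$$g_0(v)=e_v,\qquad g_{k+1}(w)=\sum_{w\to v,\ \pi(v)>k}a_{wv}\,g_k(v).$$
The vector $g_k(w)$ is supported in $\Gamma_k(w)$.

**Lemma 3.** *For $v\in V'$ we have $\overline{g_k(v)}=A^k\bar e_v$. The space $\mathcal R$ is spanned by the $g_k(v)$ with $v\in V'$ and $k\ge\pi(v)$, together with the $g_k(u)$ with $u\in U$ and $k\ge1$.*

*Proof.* Let $\mathcal R'$ be the span of the listed vectors. We show by induction on $k$ that
$$A^ke_v\equiv g_k(v),\qquad A^kb_u\equiv g_{k+1}(u),\tag{2}$$
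both modulo $\mathcal R$ and modulo $\mathcal R'$.

The first congruence is trivial for $k=0$. Assume it for $k$. The sum $\sum_{w\to v}a_{wv}A^ke_v$ equals $A^{k+1}e_w$ if $w$ is a state node, and $A^kb_w$ if $w$ is an input. Its terms with $\pi(v)\le k$ lie in $\mathcal R$ by Lemma 2. They also lie in $\mathcal R'$, by the induction hypothesis. The remaining terms sum to $g_{k+1}(w)$ modulo either space. This proves (2).

Modulo $\mathcal R$, (2) and Lemma 2 give $\mathcal R'\subseteq\mathcal R$. Modulo $\mathcal R'$, (2) gives $A^kb_u\in\mathcal R'$, so $\mathcal R\subseteq\mathcal R'$. ∎

Each generator in Lemma 3 is either some $e_v$ with $v\in V_0$, or is supported in a single cell. A matrix of the form in statement 3 maps the former into $K^{V_0}\subseteq\mathcal R$ and rescales the latter. It therefore lies in $\mathcal A$. **So statement 3 implies statements 1 and 2.**

### Cells cannot be split

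The main step is to differentiate $\mathcal R$ with respect to all the weights leaving one node.

**Lemma 4.** *Let $D\in\mathcal A$ be diagonal, so that $D$ acts on $Q$. For every $w\in V'\cup U$ and $k\ge0$, there is a single polynomial $f\in K[s]$ such that*
$$DA^k\bar e_v=f(A)\bar e_v\qquad\text{for all $v$ with }w\to v .$$

*Proof.* Fix $w$, and let $v$ range over its out-neighbours. Define
$$\Phi(x)=\Big(\,\overline{\partial x/\partial a_{wv}}\,\Big)_v\quad(x\in\mathcal R),\qquad\Psi(f)=\big(f(A)\bar e_v\big)_v\quad(f\in K[s]).$$
The map $\Phi$ is $K$-linear, because $\partial(cx)=c\,\partial x+(\partial c)x$ and the last term lies in $\mathcal R$. Since $D$ has constant entries and preserves $\mathcal R$, we have $\Phi(Dx)=D\Phi(x)$, with $D$ acting on each component. Thus $\operatorname{Im}\Phi$ is $D$-invariant.

We claim that $\operatorname{Im}\Phi=\operatorname{Im}\Psi$.

If $w$ is an input, then $\Phi(A^mb_w)=\Psi(s^m)$, and $\Phi(A^mb_u)=0$ for $u\ne w$. The claim follows.

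If $w$ is a state node, then $\partial A/\partial a_{wv}=e_ve_w^\top$. The product rule gives
$$\Phi(A^mb_u)=\Psi(f_{m,u}),\qquad f_{m,u}(s)=\sum_{j=0}^{m-1}(A^jb_u)_w\,s^{m-1-j}.$$
Hence $\operatorname{Im}\Phi\subseteq\operatorname{Im}\Psi$. Since $w$ is accessible, for some $u$ there is a least $j_0$ with $(A^{j_0}b_u)_w\ne0$. For $m>j_0$, the polynomial $f_{m,u}$ has degree exactly $m-1-j_0$. These polynomials span $K[s]$, which proves the claim.

Therefore $D\Psi(s^k)=\Psi(f)$ for some $f$. ∎

**Lemma 5.** *Every diagonal $D\in\mathcal A$ is constant on each cell.*

*Proof.* We show by induction on $k$ that the diagonal of $D$ is constant on every $\Gamma_k(w)$. The case $k=0$ is trivial.

Assume the statement for $k$. Fix $w$ and take $f$ from Lemma 4. Let $w\to v$ with $\pi(v)>k$. By Lemmas 2 and 3, $\overline{g_k(v)}=A^k\bar e_v\ne0$. So $\Gamma_k(v)$ is nonempty, and $D$ takes a single value $c_v$ on it. Then
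$$f(A)\bar e_v=D\,\overline{g_k(v)}=c_vA^k\bar e_v .$$
By Lemma 2, $f\equiv c_vs^k\pmod{s^{\pi(v)}}$. Since $\pi(v)>k$, the number $c_v$ is the coefficient of $s^k$ in $f$, which does not depend on $v$. By (1), $D$ is constant on $\Gamma_{k+1}(w)$. ∎

### Completion of the proof

Let $G=F^\top F\in\mathcal A$, and let $\Delta=\operatorname{diag}(t_v)$ be real and invertible. The pair $(\Delta A\Delta^{-1},\Delta B)$ is a reweighting of the same network, with controllability matrix $\Delta\mathcal C$. Hence, for all weights,
$$\operatorname{rank}[\mathcal C\ \ \Delta^{-1}G\Delta\,\mathcal C]=\operatorname{rank}[\Delta\mathcal C\ \ G\Delta\mathcal C]\le d .$$
So $\mathcal A$ contains
$$\Delta^{-1}G\Delta=\operatorname{diag}(G)+\sum_{i\ne j}\frac{t_j}{t_i}\,G_{ij}\,e_ie_j^\top$$
for every such $\Delta$. The functions $1$ and $t_j/t_i$ $(i\neq j)$ are linearly independent. Therefore $\mathcal A$ contains $\operatorname{diag}(G)$ and each $G_{ij}e_ie_j^\top$ with $i\ne j$.

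By Lemma 5, the diagonal of $G$ is constant on cells.

Now suppose that $G_{ij}\ne0$, with $i\ne j$ and $j$ accessible. Some vector of $\mathcal R$ has a nonzero $j$-th coordinate, and applying $e_ie_j^\top$ to it gives $e_i\in\mathcal R$. Thus $i\in V_0$. In particular $i$ is accessible, so by symmetry of $G$ also $j\in V_0$.

Hence nonzero off-diagonal entries occur only within $V_0$ or within $V_\infty$. This is statement 3. ∎

## 4. Proof of Theorem B

The difficulty is that the weights of a network are independent, whereas $L$ contains constants and repeated variables. We use time shifts to repeat weights, and arrange for the unwanted weights to factor out as row and column scalings.

### Step 1: reduction to 0/1 coefficients

This step uses standard path gadgets, as in [13]. Write each entry $L_{ij}$ as a sum of terms $\pm2^b\chi$ with $\chi\in\{1,x_1,\dots,x_q\}$.

For each term build a separate layered digraph. Its first layer has one vertex, and the next $b$ layers have two vertices each. Add a final one-vertex layer if needed, so that the number $\nu$ of layers makes $(-1)^\nu$ the sign of the term. Join consecutive layers completely.

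Let $\Lambda$ be the nilpotent adjacency matrix of the union of these digraphs. For each term, put $\chi$ in a matrix $Y$ at position ($i$, first vertex), and put $1$ in a matrix $Z$ at each position (last-layer vertex, $j$). Set
$$\hat L=\begin{pmatrix}0&Y\\Z&I+\Lambda\end{pmatrix}.$$
The Schur complement of $I+\Lambda$ is $-Y\sum_k(-\Lambda)^kZ=L$. So $\hat L(x)$ and $L(x)$ have the same corank for every $x$.

Every entry of $\hat L$ is $0$, $1$ or a variable. With $p=q+1$ we can therefore write
$$y_p\,\hat L(y_1/y_p,\dots,y_q/y_p)=\sum_{l=1}^py_lM_l=:M(y),$$
where the $M_l$ are 0/1 matrices of some polynomial size $m\times m$.

### Step 2: a sparse Toeplitz matrix

With $1\le i,j\le m$ and $1\le l\le p$, define five subsets of $\mathbb Z^4$:
$$P_0=\{(i,0,0,0)\},\qquad P_1=\{(i,j,0,1)\},\qquad P_2=\{(i,j,l,2):(M_l)_{ij}=1\},$$
$$P_3=\{(i,j,0,3)\},\qquad P_4=\{(0,j,0,4)\}.$$
Let $\Sigma$ be the following set of vectors, each carrying a nonzero coefficient:

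| $\sigma$ | $(0,0,0,0)$ | $(0,j,0,1)$ | $(0,0,l,1)$ | $(0,0,-l,1)$ | $(-i,0,0,1)$ |
|---|---|---|---|---|---|
| $\theta(\sigma)$ | $\delta$ | $\beta_j$ | $\eta_l$ | $\eta'_l$ | $\alpha_i$ |

Put $\theta=0$ outside $\Sigma$. Let $J=P_0\cup\dots\cup P_3$ and $J'=P_1\cup\dots\cup P_4$. Comparing fourth coordinates shows that the square matrix $\Theta=(\theta(\xi'-\xi))_{\xi\in J,\,\xi'\in J'}$ has the form
$$\Theta=\begin{pmatrix}H_1&0&0&0\\ \delta I&H_2&0&0\\0&\delta I&H_3&0\\0&0&\delta I&H_4\end{pmatrix}.$$

A difference from $P_0$ to $P_1$ has positive second coordinate. One from $P_1$ to $P_2$ has positive third coordinate, and one from $P_2$ to $P_3$ has negative third coordinate. One from $P_3$ to $P_4$ has negative first coordinate. Each of these conditions singles out one column of the table. So the only chains contributing to $H_1H_2H_3H_4$ are
$$(i,0,0,0)\xrightarrow{\beta_j}(i,j,0,1)\xrightarrow{\eta_l}(i,j,l,2)\xrightarrow{\eta'_l}(i,j,0,3)\xrightarrow{\alpha_i}(0,j,0,4)$$
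with $(M_l)_{ij}=1$. Consequently
$$H_1H_2H_3H_4=\operatorname{diag}(\alpha)\,M(y)\operatorname{diag}(\beta),\qquad y_l=\eta_l\eta_l' .\tag{3}$$
Modulo the last three block rows, the first block row of $\Theta$ reduces to
$$(0,\ 0,\ 0,\ -\delta^{-3}H_1H_2H_3H_4).\tag{4}$$
Thus $\operatorname{corank}\Theta=\operatorname{corank}M(y)$.

### Step 3: the network

We apply Kronecker substitution. Put $N=2\max(m,p)+1$ and
$$\psi(\xi)=\xi_1+N\xi_2+N^2\xi_3+N^3\xi_4 .$$
If an integer vector has $\psi(\xi)=0$ and $|\xi_1|,|\xi_2|,|\xi_3|<N$, then $\xi=0$. So $\psi$ is injective on $J\cup J'$ and on $\Sigma$, and
$$\psi(\xi')-\psi(\xi)=\psi(\sigma)\iff\xi'-\xi=\sigma\qquad(\xi\in J,\ \xi'\in J',\ \sigma\in\Sigma).\tag{5}$$
Also $\psi(J)\subseteq[1,4N^3)$, $\psi(J')\subseteq[1,5N^3)$ and $\psi(\Sigma)\subseteq[0,2N^3)$.

Let $h=6N^3$. Take two directed paths
$$u\to c_0\to c_1\to\dots\to c_h,\qquad t_0\to t_1\to\dots\to t_h,$$
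and add an edge $c_{\psi(\sigma)}\to t_0$ for each $\sigma\in\Sigma$. The only junction is $t_0$. The target set is
$$T=\{t_{\psi(\xi)}:\xi\in J\}\ \cup\ \{c_{k+1}:0\le k<h,\ k\notin\psi(J')\}.$$
Every target has exactly one in-neighbour. For each target, add a new non-target leaf with the same in-neighbour, called its *twin*.

Fix nonzero weights, and encode row $v$ of $\mathcal C$ as the polynomial $\rho_v(s)=\sum_k(A^kb_u)_v\,s^k$. Up to nonzero scalar factors,
$$\rho_{c_k}=s^k,\qquad\rho_{t_k}=s^{k+1}\sum_{\sigma\in\Sigma}\theta(\sigma)s^{\psi(\sigma)} .$$
Here $\theta(\sigma)$ is the product of the weights on the path $u\to c_0\to\dots\to c_{\psi(\sigma)}\to t_0$. These paths have distinct last edges, so the $\theta(\sigma)$ can be given arbitrary nonzero values independently.

The targets on the first path span all the monomials $s,\dots,s^h$ except the $s^{\psi(\xi')+1}$ with $\xi'\in J'$. By (5), modulo this span the other targets have coefficient matrix $\Theta$, up to row scaling. Hence
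$$|T|-r(T)=\operatorname{corank}\Theta=\operatorname{corank}L(x),\qquad x_l=\frac{\eta_l\eta_l'}{\eta_p\eta_p'} .$$
The point $x$ ranges over all of $(\mathbb R\setminus\{0\})^q$.

Finally, the row of each target is a multiple of the row of its twin. So $r(V\setminus T)=r(V)$, and Lemma 1 gives $\gamma(T)=r(T)$. ∎

## 5. Proof of Corollary C

**Part 1.** The generic value of $r(T)$ is its maximum over nonzero weights. By Theorem B, $\det L\not\equiv0$ if and only if $r(T)=|T|$ generically, and this holds if and only if $\gamma(T)\ge|T|$ generically.

Conversely, take any network. Let $S$ be the $n\times n$ block matrix with $A$ on the block superdiagonal and zeros elsewhere. Put $Y=[F_T\ 0\ \cdots\ 0]$ and $Z=\operatorname{diag}(B,\dots,B)$. Then $Y(I-S)^{-1}Z=F_T\mathcal C$, so the affine matrix
$$L_T=\begin{pmatrix}0&Y\\Z&I-S\end{pmatrix}$$
has rank $n^2+r(T)$. By Lemma 1, $L_T\oplus L_{V\setminus T}$ generically has rank $2n^2+d+\gamma(T)$, and $d$ is computable in polynomial time.

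Both questions thus ask whether a $\mu\times\nu$ affine matrix has generic rank at least some $\tau$. We may assume $0\le\tau\le\min(\mu,\nu)$. Border the matrix with $\mu-\tau$ columns and $\nu-\tau$ rows of new variables, leaving a zero corner. If the rank is below $\tau$, the resulting square matrix is singular. Otherwise, specializing the borders to unit vectors complementary to a nonzero $\tau$-minor shows that it is nonsingular. This is a reduction to Edmonds' problem.

**Part 2.** The property fails exactly when there exist nonzero weights and vectors $y_0,\dots,y_{n-1}$ such that $y_0\neq0$ is supported on $T$, $y_{k+1}=A^\top y_k$, and all $B^\top y_k=0$. So the problem lies in $\forall\mathbb R$.

Deciding that an integer polynomial $f$ of degree at most four has no real zero is $\forall\mathbb R$-complete [14]. Valiant's construction [13] expresses any arithmetic formula as the determinant of an affine matrix, in polynomial time. Apply it to obtain $\det L(x,x')=f(x-x')$.

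Every real vector is a difference of two vectors with nonzero coordinates. By Theorem B, $T$ is therefore output controllable for all nonzero weights if and only if $f$ has no real zero.

**Part 3.** Apply Steps 2 and 3 with $p=1$ and $m=6$. Let $M_1$ have the rows $100,010,001,110,011,111$, padded with three zero columns. These rows represent the cycle matroid $M(K_4)$.

In the generic row matroid of $\mathcal C$, restrict to $T$ and contract all targets except the six indexed by $P_0$. By (3) and (4), the resulting minor is $M(K_4)$. Gammoids are closed under minors, and $M(K_4)$ is not a gammoid [15]. ∎

## 6. Scope

Theorem A classifies generic behaviour; on an exceptional algebraic set of weights the gap may differ. Corollary C identifies the complexity of the Murota–Poljak problem, but does not give a deterministic polynomial-time algorithm for it. I have not determined the complexity of testing $\gamma(T)\le k$ for a fixed $k\ge1$.
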